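\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Burkholder's maximal inequality]{The best constant in Burkholder's maximal inequality
for martingale transforms and stochastic integrals when $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60G42, Secondary: 60G44, 60H05}
\keywords{martingale transform, maximal function, differential subordination, best constant}

\begin{abstract}
For $1<p<2$, we determine the best constant in the inequality $\|g\|_p\leq C\|f^*\|_p$, where
$f$ is a real martingale with arbitrary jumps and $g$ is differentially subordinate to $f$.
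The constant is the zero of the unique solution to a nonlocal differential system. We also
describe the almost extremal pairs and obtain the sharp bound for stochastic integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statements of the maximal inequalities}

To find the best constant in a martingale inequality, one has to understand which processes
come close to giving equality. The special functions that encode this information often turn
out to be useful elsewhere. Classical examples are the square function estimates of Davis
\cite{D2} and the bounds of Burkholder \cite{B1,B2} for martingale transforms. A systematic
account is given in the monograph \cite{O0}. For the role of Burkholder's functions in
analysis, see the recent computation of the norm of the Beurling--Ahlfors operator \cite{Ag}.

Let $f=(f_n)_{n\geq0}$ and $g=(g_n)_{n\geq 0}$ be real martingales relative to one filtration,
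with differences $df_0=f_0$ and $df_n=f_n-f_{n-1}$, and likewise for $g$. Put
$\|g\|_p=\sup_n\|g_n\|_p$, $f_n^*=\max_{k\leq n}|f_k|$ and $f^*=\sup_nf_n^*$. The martingale
$g$ is \emph{differentially subordinate} to $f$ if $|dg_n|\leq|df_n|$ for all $n$. This holds
when $g$ is a \emph{transform} of $f$, that is, $dg_n=v_ndf_n$ for a predictable sequence $v$
with values in $[-1,1]$. Under differential subordination, Burkholder \cite{B1} proved the
sharp estimate
\begin{equation}\label{burk}
\|g\|_p\leq\max\{p-1,(p-1)^{-1}\}\|f\|_p,\qquad 1<p<\infty .
\end{equation}
There is no such estimate for $p=1$. On the other hand, by the inequalities of Davis \cite{D1},
the maximal version
\begin{equation}\label{max}
\|g\|_p\leq C_p\|f^*\|_p
\end{equation}
remains true at this endpoint. In \cite{B3}, Burkholder introduced a method for finding sharp
constants in maximal inequalities. He showed that for transforms the best $C_1$ is
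$\gamma_1=2.536\ldots$, the root in $(1,\infty)$ of
\begin{equation}\label{gamma1}
\gamma-3+e^{(1-\gamma)/2}=0.
\end{equation}
Os\c ekowski later solved several related problems in $L^1$: with $g^*$ on the left
\cite{O2}, with the one-sided maximum of $g$ on the left \cite{O1}, and for martingales with
values in a Hilbert space \cite{O4}.

For $p>1$, the closest earlier result concerns martingales with continuous paths. In that
class the best constant in \eqref{max} is $\sqrt{2/p}$ for $1\leq p<2$ and $p-1$ for $p\geq2$,
see \cite{O3}. Together with \eqref{burk}, this gives $C_p=p-1$ for general martingales when
$p\geq 2$. In the remaining range it only gives
$$\sqrt{2/p}\leq C_p\leq (p-1)^{-1},\qquad 1<p<2,$$
and neither bound is close to $\gamma_1$ when $p$ is near $1$. As far as we know, the value of
$C_p$ in this range has not been determined. The purpose of this paper is to determine it.

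The difficulty lies in the jumps. For $p\geq2$ they are of no use, and for $p=1$ it is best to
make them infinitely large. Between these values the optimal jump has a finite size which
depends on the position of the pair $(f,g)$. The equation for the extremal process therefore
contains a maximization over this size. For an even function $\phi$, set
$$Q(y,t)=\frac1t\left[(1+t)^p\,\phi\Big(\frac{t-y}{1+t}\Big)-\phi(y)\right],
\qquad y\geq0,\ t>0.$$

\begin{definition}\label{def}
Let $1<p<2$. A \emph{profile} is a pair $(\phi,A)$ of continuous functions on $[0,\infty)$, of
class $C^1$ on $(0,\infty)$, such that $A$ is concave, $A(1)=0$, $A'(1)=1$, $\phi(1)<0$,
\begin{equation}\label{eq1}
\phi'(y)=\begin{cases} yA'(y)&\mbox{if }0<y\leq1,\\ A(y)+A'(y)&\mbox{if }y\geq1,\end{cases}
\end{equation}
and
\begin{equation}\label{eq2}
A(y)-2\phi'(y)=\max_{t\geq y}Q(y,t),\qquad y>0.
\end{equation}
We always extend $\phi$ to an even function on $\R$.
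\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<2$.

(i) There is exactly one profile $(\phi,A)$. The function $\phi$ is increasing on $[0,\infty)$
and has a single zero $\gamma_p>1$ there.

(ii) If $f$, $g$ are real martingales and $g$ is differentially subordinate to $f$, then
\begin{equation}\label{mainin}
\|g\|_p\leq\gamma_p\|f^*\|_p.
\end{equation}
The constant $\gamma_p$ cannot be lowered, even for transforms by the sequence $v_n=(-1)^n$.

(iii) If in addition $\|f^*\|_p<\infty$ and $\|g\|_p\geq(\gamma_p-\e)\|f^*\|_p$ for some
$\e\in(0,1)$, then
\begin{equation}\label{stab}
\big\||g_\infty|-\gamma_pf^*\big\|_p\leq c_p\,\e^{1/2}\|f^*\|_p,
\end{equation}
where $c_p$ depends only on $p$.
\end{theorem}

The system \eqref{eq1}--\eqref{eq2} is closed on $[0,1]$. Once it is solved there, it becomes
an ordinary initial value problem on $[1,\infty)$. It has elementary solutions at the two
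endpoints. For $p=2$ we can take $A(y)=y-1$ and $\phi(y)=(y^2-1)/2$, which vanishes at $1$. For
$p=1$, with the maximum replaced by the limit as $t\to\infty$, we get
$\phi(y)=2(y-3+e^{(1-y)/2})$ for $y\geq1$, and hence \eqref{gamma1}.

We do not have a closed formula for $\gamma_p$ in between. The situation is similar to that of
the Burkholder--Davis--Gundy constant which Schachermayer and Stebegg \cite{SS} characterized
by an integro-differential equation. The system does yield explicit information. Let
$$m_-=\max_{r\geq2}\frac{2(r-1)-(r^p-(r-2)^p)/p}{r^p-1},\qquad
m_+=\max_{r\geq2}\frac{2(r-1)(1-r^{p-2})}{r^p-1}.$$

\begin{theorem}\label{size}
(i) For $1<p<2$ we have
$$\sqrt{2/p}<(1+2m_-)^{1/2}\leq\gamma_p\leq(1+pm_+)^{1/p}.$$

(ii) As $p\downarrow1$,
$$\gamma_p=\gamma_1-\frac{2}{\gamma_1-1}\,(p-1)\log\frac1{p-1}+O(p-1).$$

(iii) For all $p<2$ sufficiently close to $2$,
$$1+0.46\,(2-p)\leq\gamma_p\leq1+0.56\,(2-p).$$
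\end{theorem}

Thus jumps increase the constant for every $p\in(1,2)$. For example, part (i) gives
$1.34<\gamma_{3/2}<1.40$, while the earlier bounds are $1.154\ldots$ and $2$. By part (ii), the
graph of $p\mapsto\gamma_p$ reaches Burkholder's value with a vertical tangent.

The same constant is optimal in continuous time.

\begin{theorem}\label{integrals}
Let $1<p<2$, let $X$ be a real c\`adl\`ag martingale, and let $H$ be a predictable process
with values in $[-1,1]$. Then $Y_t=H_0X_0+\int_{(0,t]}H\,dX$ satisfies
$$\sup_{t\geq0}\|Y_t\|_p\leq\gamma_p\Big\|\sup_{t\geq0}|X_t|\Big\|_p,$$
and $\gamma_p$ is the least constant with this property.
\end{theorem}

Theorem \ref{main} is proved in \S2, and Theorems \ref{size} and \ref{integrals} in \S3. Since
the profile is not explicit, all the properties we need are derived from its equations.

\section{The maximal inequality for discrete-time martingales}

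\subsection{Method of proof and the extremal martingale}

We use the method of Burkholder \cite{B3}; see also \cite{O0}. It calls for a $p$-homogeneous
function $U(x,y,z)$ which dominates a multiple of $|y|^p-\gamma_p^pz^p$ and makes
$U(f_n,g_n,f_n^*)$ a supermartingale. By homogeneity, $U$ is determined by its values for $z=1$
and $|x|\leq1$. As in Burkholder's solution for $p=1$, our function is affine along the
segments of slope $1$ in the first quadrant of this strip. On the segment which ends at
$(1,y)$, its slope is $A(y)$ and its final value is $\phi(y)$. The estimate \eqref{stab} comes
from keeping a quadratic remainder in the majorization. This device was used by Ba\~nuelos and
Os\c ekowski \cite{BO} to prove the stability of \eqref{burk}.

The following informal picture explains the equations; the proofs do not rely on it. Suppose
that $f^*_n=1$ and $(f_n,g_n)=(1,y)$ with $0<y<\gamma_p$. With small probability the pair jumps
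to $(1+t,y-t)$, where $t$ is a maximizer in \eqref{eq2}, and is then rescaled. Otherwise it
moves to a nearby point $(1-\delta,y+\delta)$, from which it goes to one of the ends of the
segment of slope $1$ through that point. It is reflected at the coordinate axes and stopped at
$(1,\gamma_p)$. The reflection gives \eqref{eq1}, and the jump gives \eqref{eq2}.

From now on $1<p<2$ is fixed, and we write
$$\alpha=p-1,\qquad\theta=2-p.$$

\subsection{Construction and properties of the profile}

We will use the notation
\begin{equation}\label{not}
\sigma(y)=\max_{t\geq y}Q(y,t),\qquad G=\sigma-p\phi+(1+y)\phi',\qquad
\kappa=A',\qquad D=\kappa+\sigma'.
\end{equation}
To a number $t\geq y$ we associate
$$r=1+t,\qquad s=\frac{t-y}{1+t}\in[0,1),\qquad\mbox{so that}\quad r=\frac{1+y}{1-s}.$$
We begin with the derivatives of $\sigma$.

\begin{lemma}\label{calc}
Let $J=[0,1]$ or $J=[0,\infty)$. Suppose that $\phi\in C^1(J)$, $\phi'(0)=0$ and $\phi<0$ on
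$[0,1]$. Then $\sigma$ is well defined and locally Lipschitz on $J\setminus\{0\}$. If $\phi'$
is locally Lipschitz on $J\setminus\{0\}$, then $\sigma$ is locally semiconvex there, and for
almost every $y$ and every maximizer $t$,
\begin{gather}
(1+y)\sigma'=\alpha\sigma-G/t,\label{da}\\
t\sigma'\leq-r^\alpha\phi'(s)-\phi'(y),\quad\mbox{with equality if }s>0,\label{db}\\
(1+y)t\sigma''\geq-(2r-\alpha t)\sigma'+\alpha\phi'+\frac{\alpha r\sigma}{1+y}-(1+y)\phi''.
\label{dc}
\end{gather}
\end{lemma}

\begin{proof}
Write $Q(y,t)=F(y,s)$, so that $tF=r^p\phi(s)-\phi(y)$. Since $p>1$ and $\phi<0$ on $[0,1]$, we
have $F\to-\infty$ as $s\to1$, locally uniformly in $y$. Hence $\sigma$ is locally the maximum
of the functions $F(\cdot,s)$ over a compact set of parameters $s$. These functions have the
regularity of $\phi$, with uniform bounds. This gives the Lipschitz property and the
semiconvexity.

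Let $\sigma$ and $\phi$ be twice differentiable at $y$, and let $s$ be optimal. The function
$\sigma-F(\cdot,s)$ has a minimum at $y$, so $\sigma'=F_y$ and $\sigma''\geq F_{yy}$. For fixed
$s$ we have $\partial_yt=\partial_yr=r/(1+y)$, and therefore
$$tF_y+\frac{rF}{1+y}=\frac{pr^p\phi(s)}{1+y}-\phi',\qquad
tF_{yy}+\frac{2rF_y}{1+y}=\frac{p\alpha r^p\phi(s)}{(1+y)^2}-\phi''.$$
Inserting $r^p\phi(s)=\phi(y)+t\sigma$ into the first identity gives \eqref{da}. Eliminating
$\phi(s)$ between the two identities gives \eqref{dc}. Finally, $\sigma\geq Q(\cdot,t)$ to the
left of $y$, and on both sides of $y$ if $t>y$. Since
$tQ_y=-r^\alpha\phi'(s)-\phi'(y)$, this proves \eqref{db}.
\end{proof}

Below, $\kappa$ will be locally Lipschitz. Then $D$ is locally the sum of a Lipschitz function
and a nondecreasing one, and we take its right-continuous version. We will use the following
observation twice.

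\smallskip
(P) \emph{If $D(y_0)\geq0$ and $D'\geq0$ almost everywhere on $[y_0,y_1]\cap\{D<0\}$, then
$D(y_1)\geq0$.}
\smallskip

\noindent Indeed, $D$ is upper semicontinuous, so there is a last point $y_2\in[y_0,y_1]$ with
$D(y_2)\geq0$. If $y_2<y_1$, then $D$ is nondecreasing on $[y_2,y_1]$, which is absurd.

\begin{lemma}\label{exist}
There is a pair $(\phi,A)$ which satisfies the requirements of Definition \ref{def} on $[0,1]$.
\end{lemma}

\begin{proof}
We first solve a truncated equation, and then show that the truncation is never active.

\emph{Step 1: a fixed point.} Let $\mathcal K$ be the set of positive functions $\kappa$ on
$(0,1]$ such that $\kappa(1)=1$, $\kappa$ is nonincreasing and $\sqrt y\,\kappa(y)$ is
nondecreasing. Their logarithms form a convex set which is compact for locally uniform
convergence. Given $\kappa\in\mathcal K$, put
$$A(y)=-\int_y^1\kappa,\qquad I(y)=\int_y^1\xi\kappa(\xi)\,d\xi,\qquad\phi=-m-I,$$
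where
\begin{equation}\label{m}
m=\max_{r\geq2}\frac{2(r-1)-r^pI(1-2/r)}{r^p-1}.
\end{equation}
We have $0\leq I(y)\leq1-y$, so the numerator lies between $2(r-1)-2r^\alpha$ and $2(r-1)$.
Hence $m$ is bounded below by a positive constant, and the maximum is attained in a bounded
range of $r$, both uniformly over $\mathcal K$. Lemma \ref{calc} applies to $\phi$, and
\eqref{m} says exactly that $\sigma(1)=-2$.

By \eqref{db} we have $D\leq\kappa$. Thus, with $D^+=\max\{D,0\}$, the formula
$$T\kappa(y)=\exp\int_y^1\frac{D^+(\xi)}{2\xi\kappa(\xi)}\,d\xi$$
defines a map of $\mathcal K$ into itself. If $\kappa_n\to\kappa$, then $\phi_n\to\phi$
uniformly and $\sigma_n\to\sigma$ locally uniformly. The functions $\sigma_n$ are locally
uniformly semiconvex, so $\sigma_n'\to\sigma'$ almost everywhere. Hence $T$ is continuous, and
by the Schauder--Tychonoff theorem it has a fixed point. For this $\kappa$,
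\begin{equation}\label{fix}
-2y\kappa'=D^+\qquad\mbox{and}\qquad(A-2\phi'-\sigma)'=D^+-D\geq0
\end{equation}
almost everywhere. The function $A-2\phi'-\sigma$ vanishes at $1$, so
\begin{equation}\label{low}
\sigma\geq A-2\phi'\geq-(1-y)\kappa-2y\kappa=-(1+y)\kappa .
\end{equation}

\emph{Step 2: $D\geq0$.} Almost everywhere on $\{D<0\}$ we have $\kappa'=0$, $\phi''=\kappa$
and $-\sigma'>\kappa$. By \eqref{dc} and \eqref{low}, at such points
$$(1+y)tD'\geq\kappa\,(2r-\alpha t+\alpha y-\alpha r-1-y)=\theta\kappa\,(1+2t-y)>0.$$
Suppose that $D(y_1)<0$ for some $y_1<1$. By (P), $D<0$ on the whole interval $(0,y_1)$, so
there $\kappa$ equals its maximal value $\kappa_0$. If $s>0$ were optimal at a point
$y<y_1$ where \eqref{db} holds, we would get
$$tD=(t-y)\big(\kappa_0-r^{-\theta}\kappa(s)\big)>0.$$
Hence the optimal $s$ is $0$ for almost every $y<y_1$, and by continuity
$$\sigma(y)=\frac{(1+y)^p-1}{y}\,\phi(0)-\frac{\kappa_0y}{2},\qquad 0<y<y_1.$$
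Now \eqref{low} gives $p\phi(0)\geq-\kappa_0$. Consequently
$D(0+)=\frac12(\kappa_0+\alpha p\phi(0))\geq\theta\kappa_0/2>0$, a contradiction.

Thus $D\geq0$, and \eqref{fix} shows that $\sigma=A-2\phi'$, which is \eqref{eq2}. The other
requirements hold by construction.
\end{proof}

Now let $(\phi,A)$ be any pair which satisfies the requirements of Definition \ref{def} on
$[0,1]$. By concavity, $\kappa\geq1$ and $y\kappa(y)\leq A(y)-A(0)$ on $(0,1]$. So $\phi$ is
increasing and negative on $[0,1]$, and $\phi'(0)=0$. By \eqref{eq2} and the first part of
Lemma \ref{calc}, $\phi'$ and $\kappa$ are locally Lipschitz on $(0,1]$. Moreover,
$D=-2y\kappa'\geq0$ on $(0,1)$.

\begin{lemma}\label{ext}
Such a pair has exactly one extension to a profile. On $[1,\infty)$ we have $\kappa>0$, $G>0$,
$\phi'(y)=O(y^\alpha)$,
\begin{equation}\label{N}
\alpha A\leq(y-1)\kappa
\end{equation}
and, almost everywhere,
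\begin{equation}\label{E}
y\phi''-\alpha\phi'\geq\frac{\theta\kappa}{1+y}.
\end{equation}
\end{lemma}

\begin{proof}
For $y\geq1$ and $v\in\R$, let $M(y,v)=\max_{t\geq y}(r^p\phi(s)-v)/t$. This involves only the
values of $\phi$ on $[0,1)$. The function $M$ is locally Lipschitz, and $1$-Lipschitz in $v$.
On $[1,\infty)$ our equations read
$$\phi'=\tfrac12\big(A-M(y,\phi)\big),\qquad A'=\phi'-A,$$
so they have a unique global solution with the given values at $1$. Since $\sigma(1)=-2$, the
one-sided derivatives at $1$ agree. The derivatives are locally Lipschitz, and for $y>1$,
$$\sigma=-(A+2\kappa),\qquad D=-2\kappa',\qquad G=y\phi'-p\phi-\kappa.$$

Note that $\kappa(1)=1$ and $G(1)=-p\phi(1)>0$. Let $[1,b)$ be the largest interval on which
$\kappa$ and $G$ are positive, and put $N=(y-1)\kappa-\alpha A$. On this interval $A\geq0$, and
\eqref{da} gives
$$-\sigma'\geq\frac{\alpha(A+2\kappa)}{1+y}=\kappa-\frac{2\theta\kappa+N}{1+y}.$$
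In particular $\sigma'<0$. Since $2\kappa'=-\kappa-\sigma'$, we obtain
$$\kappa'\geq-\frac\kappa2\qquad\mbox{and}\qquad\kappa'\geq-\frac{2\theta\kappa+N}{2(1+y)}.$$
Therefore
$$N'=\theta\kappa+(y-1)\kappa'\geq\frac{2\theta\kappa}{1+y}-\frac{y-1}{2(1+y)}\,N,$$
and $N(1)=0$ implies $N\geq0$. It follows that $G'=N+N'\geq0$ and
$$y\phi''-\alpha\phi'=N+\theta\kappa+y\kappa'\geq\frac{\theta\kappa}{1+y}.$$
As $\kappa'\geq-\kappa/2$ and $G'\geq0$, we must have $b=\infty$. This proves \eqref{N} and
\eqref{E}. Next,
$$\phi'\leq-\sigma\leq-Q(y,y)=\frac{\phi(y)-(1+y)^p\phi(0)}{y}.$$
Hence $(\phi/y)'\leq 2^p|\phi(0)|\,y^{p-2}$, so $\phi=O(y^p)$ and $\phi'=O(y^\alpha)$.

It remains to show that $A$ is concave, that is, $D\geq0$. We substitute \eqref{da} and
$\phi''=\kappa-D/2$ into \eqref{dc}, and use $t\geq y$ and $-\sigma'=\kappa-D>0$. For almost
every $y>1$ this gives
\begin{align*}
(1+y)t\sigma''&\geq(1+\theta t)(\kappa-D)+\frac{rG}{t(1+y)}+\alpha\phi'
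-(1+y)\Big(\kappa-\frac D2\Big)\\
&\geq\Big[\frac G{1+y}+\alpha(\phi'-y\kappa)\Big]-y|D|.
\end{align*}
Let $(0,y_0)$ be the largest interval on which $D\geq0$, and suppose that $y_0$ is finite. Then
$y_0\geq1$ and $D(y_0)\geq0$. Since $A$ is concave on $[1,y_0]$, we have
$\phi'-y\kappa=A-(y-1)\kappa\geq0$ at $y_0$. So the expression in square brackets is positive
in a right neighborhood of $y_0$, and there $\sigma''\geq-|D|/2$. In this neighborhood
$D'=-D/2+\sigma''\geq0$ almost everywhere on $\{D<0\}$. By (P), this contradicts the choice of
$y_0$.
\end{proof}

Thus a profile exists. Until the end of \S2, $(\phi,A)$ denotes an arbitrary profile. By
\eqref{E}, the function $y^{-\alpha}\phi'$ increases on $[1,\infty)$. Since also $\kappa\leq1$
there,
\begin{equation}\label{slope}
y^\alpha\leq\phi'(y)\leq y,\qquad y\geq1.
\end{equation}
So $\phi$ increases on $[0,\infty)$ and has a single zero $\gamma>1$.

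\begin{lemma}\label{prop}
The function $\phi$ is convex on $\R$. On $(0,\infty)$, the function $G$ is nonnegative and
$(1+y)^{-\alpha}\sigma$ is nonincreasing. Furthermore,
\begin{equation}\label{zero}
A(0)=\sup_{t>0}Q(0,t)
\end{equation}
and
\begin{equation}\label{inner}
\frac{1-y^2}{2}\leq\phi(1)-\phi(y)\leq\frac{1-y^p}{p},\qquad0\leq y\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi\in C^1(\R)$, the function $Q$ extends continuously to $t=0$, with
$Q(0,0)=p\phi(0)$. The maximizers in \eqref{eq2} stay bounded as $y\to0$. Passing to the limit
gives \eqref{zero}, and hence $G(0+)=A(0)-p\phi(0)\geq0$. By \eqref{eq2},
\begin{equation}\label{G}
G=A-p\phi+(y-1)\phi',
\end{equation}
so on $(0,1)$ we have $G'=\theta y\kappa-y(1-y)\kappa'\geq0$. With Lemma \ref{ext}, this shows
that $G\geq0$ everywhere. The monotonicity of $(1+y)^{-\alpha}\sigma$ now follows from
\eqref{da}. Since $\sigma<0$, we also get $\sigma'<0$, and so $2\phi''=\kappa-\sigma'>0$.

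The left inequality in \eqref{inner} holds because $\kappa\geq1$. For the right one, put
$A_0(y)=(y^\alpha-1)/\alpha$. We claim that on $(0,1]$,
\begin{equation}\label{cmp}
2yA'-A=-\sigma\leq2^\theta(1+y)^\alpha\leq2yA_0'-A_0.
\end{equation}
The first inequality follows from the monotonicity just proved and $\sigma(1)=-2$. For the
second, let $h(y)=2y^\alpha+(1-y^\alpha)/\alpha-2^\theta(1+y)^\alpha$. Then $h(1)=0$ and
$h(0)=(1-\theta)^{-1}-2^\theta>0$, and
$$y^\theta h'(y)=2\alpha-1-\alpha\Big(\frac{2y}{1+y}\Big)^\theta$$
is decreasing. So $h$ attains its minimum over $[0,1]$ at an endpoint, and $h\geq0$.

By \eqref{cmp}, the function $(A-A_0)/\sqrt y$ is nonincreasing. It vanishes at $1$, so
$A\geq A_0$ on $[0,1]$. Therefore
$$\phi(1)-\phi(y)=-yA(y)-\int_y^1A\leq-yA_0(y)-\int_y^1A_0=\frac{1-y^p}{p}.\qedhere$$
\end{proof}

\subsection{Proof of inequalities \eqref{mainin} and \eqref{stab} in Theorem \ref{main}}

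Equation \eqref{eq2} controls only the long jumps in one of the two diagonal directions. The
next lemma shows that no other jump does better.

\begin{lemma}\label{jumps}
For all $y\geq0$ and $t>0$, with $r=1+t$,
\begin{align}
r^p\phi\Big(\frac{y-t}r\Big)&\leq\phi(y)+t\big(A(y)-2\phi'(y)\big),\label{jm}\\
r^p\phi\Big(\frac{y+t}r\Big)&\leq\phi(y)+tA(y).\label{jp}
\end{align}
\end{lemma}

\begin{proof}
For $t\geq y$, the inequality \eqref{jm} follows from \eqref{eq2} and \eqref{zero}. Let $t<y$
and put $y'=(y-t)/r\in(0,y)$, so that $r=(1+y)/(1+y')$. Take $s$ optimal for $y'$, and let
$R=(1+y)/(1-s)>r$. By the choice of $s$ and the definition of $\sigma(y)$,
$$r^p\phi(y')+(R-r)\,r^\alpha\sigma(y')=R^p\phi(s)\leq\phi(y)+(R-1)\sigma(y).$$
Lemma \ref{prop} gives $r^\alpha\sigma(y')\geq\sigma(y)$, and \eqref{jm} follows.

To prove \eqref{jp}, put $y'=(y+t)/r$. For $y=0$ the claim coincides with \eqref{jm}. For
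$0<y\leq1$ we have $y\leq y'\leq1$, and the $y$-derivative of the left side minus the right side
is
$$(y+t)\big(r^{-\theta}\kappa(y')-\kappa(y)\big)\leq0.$$
So \eqref{jp} holds for $y\leq1$. Now let $y>1$. Then $y'-1=(y-1)/r$, and by \eqref{G} the
$t$-derivative of the left side equals
$$r^\alpha\big(p\phi(y')-(y'-1)\phi'(y')\big)=r^\alpha\big(A(y')-G(y')\big)
\leq r^\alpha A(y')\leq A(y).$$
The last step holds because $A(y)/(y-1)^\alpha$ is nondecreasing, by \eqref{N}. Integration in
$t$ completes the proof.
\end{proof}

We can now define the special function. With $\eta=|y|-|x|+1$, let
$$u(x,y)=\begin{cases}\phi(\eta)-(1-|x|)A(\eta)&\mbox{if }|x|\leq1,\\
|x|^p\phi(y/|x|)&\mbox{if }|x|\geq1.\end{cases}$$
On the lines $|x|=1$, the derivatives of $u$ are taken from inside the strip $|x|\leq1$.

\begin{lemma}\label{conc}
The function $u$ is of class $C^1$ on the strip $|x|\leq1$. If $|x|\leq1$ and $|k|\leq|h|$, then
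\begin{equation}\label{tangent}
u(x+h,y+k)\leq u(x,y)+u_x(x,y)h+u_y(x,y)k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq1}, for $0\leq x\leq1$ and $y\geq0$,
\begin{equation}\label{grad}
(u_x,u_y)=\begin{cases}\big(A(\eta)-y\kappa(\eta),\ y\kappa(\eta)\big)&\mbox{if }y\leq x,\\
\big(-x\kappa(\eta),\ A(\eta)+x\kappa(\eta)\big)&\mbox{if }y\geq x.\end{cases}
\end{equation}
These expressions agree for $y=x$. They are continuous at $(1,0)$, since
$y\kappa(\eta)\leq\phi'(\eta)\to0$. The normal derivatives vanish on both axes, so $u$ is of
class $C^1$ on the strip.

In the first quadrant of the strip, $u$ is affine in the direction $(1,1)$. Its second
derivative in the direction $(1,-1)$ is $4\min\{x,y\}\kappa'(\eta)\leq0$. By symmetry and the
$C^1$ property, $u$ is concave on every segment of slope $\pm1$ in the strip.

At a point $(1,y)$ with $y\geq0$, the derivatives of $u$ in the directions $(1,1)$ and $(1,-1)$
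are $A(y)$ and $A(y)-2\phi'(y)$. So, by Lemma \ref{jumps} and symmetry, after a line of slope
$\pm1$ leaves the strip, $u$ stays below its tangent at the exit point. Together with the
concavity, this proves \eqref{tangent} for $k=\pm h$.

The general case follows because $u$ is convex in $y$ for every $x$. For $|x|\geq1$ this is the
convexity of $\phi$. For $|x|\leq1$ we have
$u_{yy}=\phi''(\eta)-(1-|x|)\kappa'(\eta)\geq0$.
\end{proof}

By \eqref{grad}, in the strip $u$ is nonincreasing in $|x|$ and nondecreasing in $|y|$.
Moreover, $u(x,x)=\phi(1)$ for $|x|\leq 1$, and $A\geq0$ on $[1,\infty)$. Hence
\begin{equation}\label{sand}
\phi(y)\leq u(x,y)\leq\phi(\max\{\eta,1\}),\qquad|x|\leq1.
\end{equation}
It is therefore enough to prove the majorization for $\phi$.

\begin{lemma}\label{maj}
There are constants $K,c>0$, depending only on the profile, such that
$$\phi(y)\geq K(y^p-\gamma^p)+c\,\frac{(y-\gamma)^2}{(1+y)^{2-p}},\qquad y\geq0.$$
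\end{lemma}

\begin{proof}
Let $\psi=y^{-\alpha}\phi'$, $K=\psi(\gamma)/p$ and $\Delta(y)=\phi(y)-K(y^p-\gamma^p)$. By
\eqref{E}, $\psi'$ is bounded below by a positive constant on each compact subset of
$[1,\infty)$. Since
$$\Delta(y)=\int_\gamma^y\big(\psi(\xi)-\psi(\gamma)\big)\xi^\alpha\,d\xi,\qquad y\geq1,$$
the function $\Delta$ is positive on $[1,\infty)\setminus\{\gamma\}$. It is at least a positive
multiple of $(y-\gamma)^2$ near $\gamma$, and of $y^p$ near infinity. Finally,
$K\geq\psi(1)/p=1/p$, so \eqref{inner} gives $\Delta\geq\Delta(1)>0$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of \eqref{mainin} and \eqref{stab}, with $\gamma$ in place of $\gamma_p$]
We may assume that $0<\|f^*\|_p<\infty$; then each $g_n$ belongs to $L^p$. For $z>0$ let
$U(x,y,z)=z^pu(x/z,y/z)$, so that $U(x,y,z)=U(x,y,\max\{|x|,z\})$. Fix $\delta>0$ and put
$z_n=\max\{f_n^*,\delta\}$. By \eqref{tangent},
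$$U(f_n,g_n,z_n)=U(f_n,g_n,z_{n-1})\leq U+U_x\,df_n+U_y\,dg_n,$$
where $U$, $U_x$ and $U_y$ on the right are evaluated at $(f_{n-1},g_{n-1},z_{n-1})$. All terms
are integrable, since $\phi'=O(y^\alpha)$, and the last two have mean zero. As
$|g_0|\leq|f_0|$, the upper bound in \eqref{sand} gives
$$\E U(f_n,g_n,z_n)\leq\E U(f_0,g_0,z_0)\leq0.$$
By the lower bound in \eqref{sand} and Lemma \ref{maj},
$$K\,\E|g_n|^p+c\,\E\frac{(|g_n|-\gamma z_n)^2}{(|g_n|+z_n)^{2-p}}\leq K\gamma^p\,\E z_n^p.$$
Letting $\delta\to0$ proves \eqref{mainin}. In particular, $g_n\to g_\infty$ almost surely and
in $L^p$. Under the assumption of part (iii), Fatou's lemma yields
$$\E\frac{(|g_\infty|-\gamma f^*)^2}{(|g_\infty|+f^*)^{2-p}}
\leq\frac Kc\big(\gamma^p-(\gamma-\e)^p\big)\|f^*\|_p^p
\leq\frac{Kp\gamma^\alpha}{c}\,\e\,\|f^*\|_p^p,$$
where $0/0$ is read as $0$. By H\"older's inequality, $\||g_\infty|-\gamma f^*\|_p$ is at most
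the square root of the left side times $\||g_\infty|+f^*\|_p^{1-p/2}$. Since
$\||g_\infty|+f^*\|_p\leq(1+\gamma)\|f^*\|_p$, we obtain \eqref{stab}.
\end{proof}

\subsection{Sharpness of Theorem \ref{main} and uniqueness of the profile}

Both assertions follow from one maximum principle. Let $\mathcal W$ be the class of lower
semicontinuous functions $w:\R^2\to\R$ with the following properties.

\begin{itemize}
\item[(a)] The function $w$ is even in each variable, and $w(1,\cdot)$ is continuous.
\item[(b)] For $|x|\geq1$ we have $w(x,y)=|x|^pw(1,y/|x|)$.
\item[(c)] If $P=(x,y)$ with $|x|\leq1$, $V=(1,\pm1)$ and $\delta,t>0$, then
$$w(P)\geq\frac t{t+\delta}\,w(P-\delta V)+\frac\delta{t+\delta}\,w(P+tV).$$
\end{itemize}
By Lemma \ref{conc}, $u\in\mathcal W$. For $b\geq1$, let
$\mathcal R_b=\{(x,y):|x|\leq1,\ \eta\leq b\}$.

\begin{lemma}\label{principle}
Let $w\in\mathcal W$, $\lambda\geq0$ and $b\geq1$. If $d=w-\lambda u$ is nonnegative on
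$\mathcal R_b$ and vanishes at some point of $\mathcal R_b$, then $d(1,b)=0$.
\end{lemma}

\begin{proof}
Write $\rho(y)=d(1,y)$. Let $d(x_0,y_0)=0$, where $x_0,y_0\geq0$, and put $\eta_0=y_0-x_0+1$.
We first show that $\rho(\eta_0)=0$, and for this we may assume $x_0<1$. The points
$(x_0+h,y_0+h)$ lie in $\mathcal R_b$ for $0\leq h\leq1-x_0$, and also for small negative $h$.
Along this line the concave function $w$ is touched from below at $h=0$ by the differentiable
function $\lambda u$. So $w$ lies below the tangent of $\lambda u$ at $h=0$. As $u$ is affine
for $0\leq h\leq1-x_0$, we get $\rho(\eta_0)=0$.

Next, let $0\leq y<b$ and $t>0$, with $t\geq y$. We have
$$u(1-\delta,y+\delta)=\phi(y)-\delta\sigma(y)+o(\delta),\qquad u(1+t,y-t)=\phi(y)+tQ(y,t),$$
where $\sigma(0)=A(0)$. Also, $d(1+t,y-t)=r^p\rho(s)\geq0$. So property (c) gives
$$\rho(y)\geq\frac t{t+\delta}\,d(1-\delta,y+\delta)
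-\lambda\delta\big(\sigma(y)-Q(y,t)\big)+o(\delta).$$
The point $(1-\delta,y+\delta)$ lies on the segment of slope $1$ in the first quadrant which
joins a coordinate axis to $(1,y+2\delta)$. On this segment $d$ is concave and nonnegative.
Hence
\begin{equation}\label{dini}
\rho(y)\geq\frac t{t+\delta}\Big(1-\frac\delta{\min\{1,y+2\delta\}}\Big)\rho(y+2\delta)
-\lambda\delta\big(\sigma(y)-Q(y,t)\big)+o(\delta).
\end{equation}

For $y>0$, choose $t$ to be a maximizer in \eqref{eq2}. Since $t\geq y$, \eqref{dini} shows that
the upper right Dini derivative of $\rho$ at $y$ is at most $\rho(y)/\min\{1,y\}$. Thus
$\rho(y)/y$ is nonincreasing on $(0,1]$, and $e^{-y}\rho(y)$ is nonincreasing on $[1,b]$. If
$\eta_0>0$, it follows that $\rho(b)=0$.

If $\eta_0=0$, then \eqref{dini} with $y=0$ gives
$\limsup_{y\to0}\rho(y)/y\leq\lambda(A(0)-Q(0,t))$ for every $t>0$. By \eqref{zero}, this upper
limit is $0$. The same monotonicity then gives $\rho(b)=0$.
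\end{proof}

\begin{proof}[Uniqueness]
Let $(\tilde\phi,\tilde A)$ be another profile, with special function $\tilde u$. By
\eqref{sand}, $u$ and $\tilde u$ are negative on $\mathcal R_1$. Apply Lemma \ref{principle}
with $w=\tilde u$, $b=1$ and $\lambda=\max_{\mathcal R_1}\tilde u/u$. It shows that this
maximum is attained at $(1,1)$. Exchanging the two profiles, we see that the minimum is
attained there too. Hence $\tilde\phi=\lambda\phi$ on $[0,1]$, and $\lambda=1$ because
$\tilde\phi'(1)=\phi'(1)=1$. By \eqref{eq1} and Lemma \ref{ext}, the two profiles coincide. This
proves part (i) of Theorem \ref{main}, and $\gamma=\gamma_p$.
\end{proof}

\begin{proof}[Sharpness]
Suppose that \eqref{mainin} holds with a constant $\beta_0<\gamma$ for transforms by
$v_n=(-1)^n$. Then it holds for all predictable sequences of signs with $v_0=1$. Indeed, each
step can be split into two, performed on $\{v_n=-1\}$ and on $\{v_n=1\}$ respectively, and this
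does not change $f^*$. Fix $\beta\in(\beta_0,\gamma)$ and, following \cite{B3}, put
$$w(x,y)=\sup\ \E\big[|g_n|^p-\beta^p\max\{f_n^*,1\}^p\big].$$
The supremum is over all $n$ and all finitely valued martingales with $f_0=x$, $g_0=y$ and
$dg_k=v_kdf_k$ for $k\geq1$, where $v$ is a predictable sequence of signs.

Our assumption gives $\|g_n\|_p\leq|y-x|+\beta_0\|f_n^*\|_p$. So $w$ is finite and
$w(1,1)\leq0$. For fixed differences, the expectation is continuous in $(x,y)$ and convex in
$y$. Hence $w$ is lower semicontinuous and $w(1,\cdot)$ is continuous. The symmetry and
property (b) follow by changing signs and by scaling. To get (c), start at $P$, move in one step
to $P-\delta V$ or $P+tV$, and continue from there with almost optimal martingales. Since
$|x|\leq1$, the starting point does not affect $\max\{f_n^*,1\}$. Thus $w\in\mathcal W$.

Constant martingales give $w(x,y)\geq|y|^p-\beta^p$ for $|x|\leq1$. So on $\mathcal R_\gamma$
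the function $w$ is bounded below, and it is positive near the four points $(\pm1,\pm\gamma)$.
On the rest of $\mathcal R_\gamma$ we have $u<0$, by \eqref{sand} and $A(\gamma)>0$. Hence there
is a least $\lambda\geq0$ such that $w-\lambda u\geq0$ on $\mathcal R_\gamma$. This difference
vanishes somewhere in $\mathcal R_\gamma$. If $\lambda=0$, it does so at $(1,1)$; if
$\lambda>0$, this follows from minimality and lower semicontinuity. Lemma \ref{principle} now
gives
$$0<\gamma^p-\beta^p\leq w(1,\gamma)=\lambda\phi(\gamma)=0,$$
a contradiction. The proof of Theorem \ref{main} is complete.
\end{proof}

\section{Proofs of results for the constant and for stochastic integrals}

\subsection{Proof of Theorem \ref{size}}

Let $m=-\phi(1)$. The equality $\sigma(1)=-2$ is equivalent to \eqref{m} with
$I=\phi(1)-\phi$. So \eqref{inner} gives $m_-\leq m\leq m_+$.

\begin{proof}[Proof of (i)]
Integrating \eqref{slope} over $[1,\gamma_p]$, we get
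$$\frac{\gamma_p^p-1}{p}\leq m\leq\frac{\gamma_p^2-1}{2},$$
which yields both bounds for $\gamma_p$. Next, take $r=4$ in the definition of $m_-$. The
inequality $1+2m_->2/p$ then follows from
$$h(p):=11p+2+2^{p+1}-(4-p)4^p>0,\qquad1<p<2.$$
To check this, note that $h(1)=5$, $h(2)=0$ and, on $[1,2]$,
$$h''(p)=2^{p+1}\log^22-4^p\log4\,\big((4-p)\log4-2\big)<2^p-4^p<0.\qedhere$$
\end{proof}

\begin{proof}[Proof of (ii)]
Since $(r-1)/(r^p-1)\leq r^{-\alpha}$,
$$m_+\leq2\max_{r>0}\,(r^{-\alpha}-r^{-1})=2(1-\alpha)\alpha^{\alpha/(1-\alpha)}
\leq2\alpha^\alpha.$$
Taking $r=1/\alpha$ and using $r^p-(r-2)^p\leq2pr^\alpha$, we get
$m_-\geq2(1-\alpha)\alpha^\alpha-2\alpha$ for small $\alpha$. Thus
$m=2\alpha^\alpha+O(\alpha)$.

Let $1\leq y\leq3$, so that $|\phi(y)|\leq4$ by \eqref{slope}. For $t=1/\alpha-1$ we have
$s=1-(1+y)\alpha$, and so $\phi(s)=-m+O(\alpha)$ by \eqref{inner}. Since $\sigma$ is decreasing,
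$$-2\geq\sigma(y)\geq Q(y,t)=-m\alpha^{-\alpha}+O(\alpha)=-2+O(\alpha).$$
Hence $2A'+A=2+O(\alpha)$ on $[1,3]$, with $A(1)=0$. Solving this equation and integrating
$\phi'=A+A'$, we obtain
$$\phi(y)=2\big(y-3+e^{(1-y)/2}\big)+2\alpha\log\frac1\alpha+O(\alpha),\qquad1\leq y\leq3.$$
The first term vanishes at $\gamma_1$, where its derivative is $\gamma_1-1$ by \eqref{gamma1}.
The expansion of $\gamma_p$ follows.
\end{proof}

\begin{proof}[Proof of (iii)]
We use $1-r^{-\theta}\leq\theta\log r$ in $m_+$, and we take $r=5$ in $m_-$. This gives
\begin{align*}
\limsup_{p\uparrow2}\frac{m_+}{\theta}&\leq\max_{r\geq2}\frac{2\log r}{r+1}=0.556\ldots,\\
\liminf_{p\uparrow2}\frac{m_-}{\theta}&\geq\frac{25\log5-9\log3-8}{48}=0.465\ldots.
\end{align*}
The two bounds in (i) are $1+m_\mp+O(\theta^2)$, so the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{integrals}}

Fix $T>0$. If $H$ is a simple predictable process, built on a deterministic partition of
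$[0,T]$, then $Y$ sampled along this partition is a transform of the sampled martingale $X$.
So \eqref{mainin} gives $\|Y_T\|_p\leq\gamma_p\|\sup_t|X_t|\|_p$.

Consider the class of all predictable $H$ with values in $[-1,1]$ for which this estimate holds.
By the dominated convergence theorem for stochastic integrals and Fatou's lemma, it is closed
under pointwise limits. A monotone class argument shows that it contains every predictable
process with values in $[-1,1]$. The constant is optimal, because a transform of a
discrete-time martingale $f$ is a stochastic integral with respect to $X_t=f_{\lfloor t\rfloor}$.
\qed

\end{document}
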